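\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that $H^1$ has no completely\\ unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Summary}\end{center}
\begin{quote}\small
We give a short proof of Ricard's theorem on decompositions of the Hardy
space $H^1$. The diagonal coefficients of a completely bounded map on
$H^1$ have convergent Ces\`aro means. Those of a generic subseries of a
finite rank unconditional decomposition of the identity do not. The
argument also gives the lower bound of order $\ln d$ for $d\times d$
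matrices, with the same subseries for every $d$.
\end{quote}

\begin{center}
\textbf{Une preuve courte de l'absence de base compl\`etement\\
inconditionnelle dans $H^1$}\\[2mm]
\textbf{R\'esum\'e}
\end{center}
\begin{quote}\small
Les coefficients diagonaux d'une application compl\`etement born\'ee sur
$H^1$ convergent au sens de Ces\`aro. Joint au th\'eor\`eme de Baire, ce
fait redonne le th\'eor\`eme de Ricard ; sa forme quantitative fournit la
minoration en $\ln d$.
\end{quote}

\medskip

This note gives a short proof of a result of Ricard \cite{R}: no basis of
$H^1$, and no finite rank decomposition of its identity, is completely
unconditional. A \emph{finite rank unconditional decomposition} of the
identity of a Banach space $X$ is a sequence $(P_k)_{k\ge0}$ of bounded
finite rank operators on $X$ such that $\sum_k P_kx$ converges
unconditionally to $x$ for each $x\in X$, and such that the sums
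$\sum_{k\le M}\pm P_k$ are bounded in norm independently of $M$ and of
the signs. It is \emph{completely unconditional} when $X$ is an operator
space and these sums are also bounded in the completely bounded norm.
We write $\T=\mathbb R/\mathbb Z$, $e_n(t)=e^{2\pi int}$ and
$\langle f,g\rangle=\int_\T f\bar g$. The Hardy space $H^1$ is the closed
span of $(e_n)_{n\ge0}$ in $L^1(\T)$.

As a Banach space, $H^1$ does have such decompositions. Stein's
multiplier theorem \cite{St} provides one, Maurey \cite{Ma} proved that
there is an unconditional basis, and Wojtaszczyk \cite{W}, after work of
Carleson, obtained one from the Franklin system. Ricard showed that none
of this carries over to operator spaces. His proof, the only earlier one
known to us, draws on \cite{N}. It constructs, in one simultaneous
induction, finite sums of the $P_k$, two sequences of frequencies and a
sequence of error bounds, so that the sums imitate the triangular
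projection on the chosen frequencies. It then applies the estimate of
Kwapie\'n and Pe\l czy\'nski \cite{KP} for that projection. The proof
below dispenses with this construction: no frequencies are selected and
no errors have to be tracked.

The operator space structure on $H^1$ is the one inherited from
$L^1(\T)$. Let $S^1_d$ denote the $d\times d$ matrices with the trace
norm, and $H^1(S^1_d)$ the $d\times d$ matrices $F$ with entries in
$H^1$, normed by $\int_\T\|F(t)\|_{S^1_d}\,dt$. A bounded operator $T$ on
$H^1$ acts on these entry by entry, and we put
\[
\|T\|_d=\|T\otimes\Id\|_{H^1(S^1_d)\to H^1(S^1_d)}.
\]
As in \cite{R}, operator space theory serves only to translate the
question, through Pisier's formula $\|T\|_{cb}=\sup_d\|T\|_d$
(see \cite[Lemma 1.7]{Pi}).

\begin{theorem}[Ricard]
No finite rank unconditional decomposition $(P_k)$ of the identity of
$H^1$ is completely unconditional. More precisely, for each such
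decomposition there is a sequence $a\in\{0,1\}^{\N}$ such that
\[
\Bigl\|\sum_k a_kP_k\Bigr\|_d\ \ge\
\frac1\pi\Bigl(\frac12+\dots+\frac1d\Bigr)\ \ge\ \frac{\ln d}{2\pi}
\qquad\text{for all } d\ge2 .
\]
\end{theorem}

The idea is to look only at the normalized partial traces
\[
\tau_N(T)=\frac1N\sum_{n=0}^{N-1}\langle Te_n,e_n\rangle .
\]
They must converge if $T$ is completely bounded, as the next lemma shows.

\begin{lemma}
Let $T$ be a bounded operator on $H^1$, and let $\lambda$ and $\mu$ be
cluster points of the sequence $(\tau_N(T))_{N\ge1}$. Then for all
$d\ge2$,
\[
|\lambda-\mu|\Bigl(\frac12+\dots+\frac1d\Bigr)\le\pi\|T\|_d .
\]
\end{lemma}

The ingredients have known sources. The test function $F$ below is a
special case of the one in \cite{R}, and inequality \eqref{eq} reflects
the link between multipliers of $H^1(S^1)$ and Hankel Schur multipliers
\cite[Theorem 6.2]{Pi2}. The Hilbert matrix is the usual witness for the
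growth of the triangular projection, as in \cite{KP}. The lemma is an
averaged, quantitative relative of Bennett's iterated limit criterion for
Schur multipliers \cite{B}, and parallels the existence of a mean for
weakly almost periodic functions \cite{E}. The category argument is the
one known for Steinhaus's theorem on summation methods \cite{C}. None of
these results is assumed.

\begin{proof}[Proof of the lemma]
Let $h$ be the $d\times d$ Hilbert matrix: $h_{pq}=1/(p-q)$ for $p\ne q$,
and $h_{pp}=0$. Its operator norm is at most $\pi$, because
$h_{pq}=\langle\psi e_q,e_p\rangle$ with $\psi(t)=i\pi(1-2t)$ on $[0,1)$.
For arbitrary integers $\alpha_1,\beta_1,\dots,\alpha_d,\beta_d\ge0$, set
\[
F=(e_{\alpha_p+\beta_q})_{p,q},\qquad
G=(h_{pq}\,e_{\alpha_p+\beta_q})_{p,q}.
\]
Up to diagonal unitary factors on the left and right, $F(t)$ is the
matrix of ones and $G(t)$ is $h$. So $F(t)$ has trace norm $d$, and
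$G(t)$ has operator norm at most $\pi$. With
$m(n)=\langle Te_n,e_n\rangle$, trace duality gives
\begin{equation}\label{eq}
\Bigl|\sum_{p\ne q}\frac{m(\alpha_p+\beta_q)}{p-q}\Bigr|
=\Bigl|\int_\T\tr\bigl((T\otimes\Id)(F)\,G^*\bigr)\Bigr|
\le\pi d\,\|T\|_d .
\end{equation}

We now average out the variables one at a time. As $m$ is bounded, we
have $\frac1N\sum_{j=0}^{N-1}m(j+n)-\tau_N(T)\to0$ for each fixed
$n\ge0$. Average the sum in \eqref{eq} over $0\le\alpha_d<N$, and let
$N\to\infty$ along a subsequence on which $\tau_N(T)\to\lambda$. This
replaces each $m(\alpha_d+\beta_q)$ by $\lambda$, leaves the other terms
unchanged, and preserves the bound. Do the same, in this order, with
$\beta_d,\alpha_{d-1},\beta_{d-1},\dots,\alpha_1,\beta_1$, using
$\lambda$ for the $\alpha$'s and $\mu$ for the $\beta$'s. The numerator
$m(\alpha_p+\beta_q)$ becomes a constant when the first of its two
variables is treated, namely $\lambda$ if $p>q$ and $\mu$ if $p<q$. Hence
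\[
\pi d\,\|T\|_d\ \ge\ |\lambda-\mu|\sum_{p>q}\frac1{p-q}
=|\lambda-\mu|\sum_{r=1}^{d}\frac{d-r}{r}
=|\lambda-\mu|\,d\,\Bigl(\frac12+\dots+\frac1d\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the theorem]
For $a$ in the compact metric space $\{0,1\}^{\N}$, let
$T_a=\sum_ka_kP_k$. This series converges pointwise on $H^1$, and each
partial sum is the mean of two sums $\sum_{k\le M}\pm P_k$. So $T_a$ is
bounded, and $\sup_d\|T_a\|_d<\infty$ if the decomposition is completely
unconditional. By the lemma, both assertions follow once we find an $a$
for which $0$ and $1$ are both cluster points of $(\tau_N(T_a))$, that
is, an $a$ lying in all the sets
\[
U_{s,r}=\bigl\{a:\ |\tau_N(T_a)-s|<1/r\ \text{ for some } N\ge r\bigr\},
\qquad s\in\{0,1\},\quad r=1,2,\dots
\]

Each $U_{s,r}$ is open. Indeed, the scalar series $\sum_k\tau_N(P_k)$
converges unconditionally, hence absolutely, so
$\tau_N(T_a)=\sum_ka_k\tau_N(P_k)$ is continuous in $a$.

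Each $U_{s,r}$ is dense, since it contains every $a$ that is eventually
equal to $s$. Indeed, for such an $a$ the operator $R=T_a-s\,\Id$ has
finite rank. As $e_n\to0$ weakly, $\|Re_n\|_1\to0$, and so
$\tau_N(T_a)=s+\tau_N(R)\to s$.

By Baire's theorem these sets have a common point.
\end{proof}

\begin{corollary}
No basis of $H^1$ is completely unconditional.
\end{corollary}

To see this, apply the theorem to the rank one coordinate projections of
an unconditional basis.

\medskip

As Ricard notes, the order $\ln d$ cannot be improved: by \cite{N} or
\cite{Pe} it is the order of growth for Stein's decomposition.

The hypothesis on the rank can be weakened, since it served only to give
$\tau_N(R)\to0$. This limit holds for every weakly compact $R$, so
\emph{the theorem remains true for weakly compact $P_k$}. To check it,
fix $0<\delta<1$ and put $D_N=\sum_{n=0}^{N-1}e_n$,
$L=\lceil\delta N\rceil$, $f=D_LD_N/L$ and $g=D_N/N$. We have
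$\hat f(n)=\min(1,(n+1)/L)$ for $0\le n<N$. Writing $f_u$ and $g_u$ for
the translates by $u\in\T$, we get
\[
\Bigl|\tau_N(R)-\int_\T\langle Rf_u,g_u\rangle\,du\Bigr|\le\delta\|R\| .
\]
By Cauchy--Schwarz, $\|f\|_1\le\delta^{-1/2}$. So the functions $Rf_u$,
for all $u$ and $N$, lie in one weakly compact subset of $L^1$, and they
are uniformly integrable by the Dunford--Pettis theorem. Since $|g|\le1$
and $\|g\|_2=N^{-1/2}$, the integrand tends to $0$ uniformly in $u$. Thus
$\limsup_N|\tau_N(R)|\le\delta\|R\|$, and $\delta$ was arbitrary.

\end{document}
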